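\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Instability of critical abelian spin models]{A renormalised Harnack inequality for height functions and the instability of critical abelian spin models}
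\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a differential inequality in the temperature for the twisted free energy of the Villain model, and more generally for Gaussian weights on any Euclidean lattice. It has the form of the inequality of Regev and Stephens-Davidowitz, with the true covariance of the model in place of the bare one, and its constant is optimal. At a critical point in three dimensions this gains a factor of the size of the system. We deduce that for every annealed Gaussian potential, on every graph, the variance of a height function with values in $\delta\ZZ$ is monotone in the mesh $\delta$. We also show that the XY and Villain models have no stable critical phase in any dimension. This is a step towards sharpness of the phase transition on $\ZZ^3$, which we do not prove.
\end{abstract}

\section{Introduction}

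Much of what is known about phase transitions away from perturbative regimes rests on lower bounds for derivatives. For Bernoulli percolation the most basic one is the Poincar\'e inequality. Combined with Russo's formula, it says that the probability $P$ of an increasing event satisfies $p(1-p)P'\geq P(1-P)$, however large the graph. In particular, a crossing probability cannot approach a constant in $(0,1)$ on a whole interval of parameters. Stronger inequalities of this kind give sharpness of the phase transition for percolation and the Ising model~\cite{ABF,DCT}, and recently for general classes of real-valued spins~\cite{PV,vEHL}.

For spins in the circle the picture is different. In two dimensions there is an entire interval of critical temperatures~\cite{FroSpe,vEnLis,AHPS}, which is now understood in detail~\cite{Lam,OAI}. On $\ZZ^3$ one expects long-range order to appear as soon as the susceptibility is infinite, but as far as we know this is open. The natural alternative is a \emph{stable critical phase}: an open set of interactions sharing one nontrivial scaling limit.

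The available correlation inequalities do not exclude this alternative. Ginibre's inequality~\cite{Gin} gives only the sign of a derivative, and so does its transfer to height functions by van Engelenburg and Lis~\cite{duality}, which is our starting point. For Gaussian weights there is a quantitative bound due to Regev and Stephens-Davidowitz~\cite{RSD}, refining a monotonicity result of Price. If $F_\beta(a)$ is the free energy cost of twisting the Villain model by a $1$-form $a$, their bound reads
\begin{equation}\label{eq:bare}
\beta\,\partial_\beta F_\beta\;\geq\;\frac1{2\beta}\,|\nabla F_\beta|^2 .
\end{equation}
For the stiffness $\kappa_N$ of an annulus of size $N$ in $\ZZ^d$, which plays the role of a crossing probability, it yields
\[
\partial_\beta\kappa_N\geq c\,\beta^{-2}N^{2-d}\kappa_N^2 .
\]
In a critical phase $\kappa_N$ is of order one, so for $d\geq3$ nothing survives as $N\to\infty$.

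The main result of this article is that \eqref{eq:bare} remains true in renormalised form:
\begin{equation}\label{eq:intro}
\beta\,\partial_\beta F_\beta\;\geq\;\tfrac12\,\big(\nabla F_\beta,\,C_\beta^{-1}\nabla F_\beta\big).
\end{equation}
Here $C_\beta$ is the covariance of the dual integer-valued field. It is at most $\beta\,\mathrm{Id}$, and near a critical point it is far smaller. From \eqref{eq:intro} we obtain
\[
\beta\,\partial_\beta\kappa_N\geq\kappa_N ,
\]
with no dependence on the graph. This is an analogue for the Villain model of the Poincar\'e inequality for percolation. To our knowledge it was not known with any positive constant.

There are two main applications. The first concerns height functions. In~\cite{duality} their variance is shown to be bounded by that of the Gaussian free field (GFF), and to be monotone in the temperature. For the integer-valued GFF, see also~\cite{FroPar,RSD}. We show that for this model the \emph{ratio} of the variance to that of the GFF is monotone, which contains both statements. The corresponding result holds for all annealed Gaussian potentials, including the solid-on-solid model and the height function of the XY model.

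The second application is that the XY and Villain models have no stable critical phase, in any dimension. We stress that this falls short of sharpness on $\ZZ^3$. We do not exclude a continuum of pairwise different critical points, as occurs on $\ZZ^2$. Nor do we exclude a regime in which the stiffness diverges without long-range order.

The proof of \eqref{eq:intro} keeps a height variable and its dual spin variable at the same time. This leads to a theta function $\theta$ on a torus of twice the dimension. Two independent copies of the model are encoded by the measure $|\theta|^4$, and the temperature derivative becomes a Dirichlet form for this measure. We bound this form from below on \emph{odd} functions. The ingredients are classical: the Zak transform~\cite{Zak}, the duplication identities behind~\cite{Gin,RSD}, the gap above the lowest Landau level (a flat case of H\"ormander's estimate~\cite{Hor}), and the fact that all theta functions of second order are even~\cite{Mum}. We have not seen them combined in this way, and we give direct proofs of what we need.

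The article is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:main} we state \eqref{eq:intro} as Theorem~\ref{thm:main}, and derive from it the monotonicity of $C_\beta/\beta$ and a Harnack inequality.
\item In Section~\ref{sec:theta} we express the quantities in \eqref{eq:intro} through theta functions.
\item In Section~\ref{sec:gap} we prove the spectral gap for odd functions and complete the proof of Theorem~\ref{thm:main}.
\item In Section~\ref{sec:mesh} we prove monotonicity of the variance in the mesh for annealed Gaussian potentials (Theorem~\ref{thm:mesh}).
\item In Section~\ref{sec:stable} we rule out stable critical phases (Theorem~\ref{thm:stable}).
\end{itemize}

\section{The main inequality}\label{sec:main}

\subsection{Gaussian weights on a lattice}
Let $H$ be a finite-dimensional real vector space with inner product $(\cdot,\cdot)$, and let $L$ be a discrete subgroup that spans $H$. The dual lattice is
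\[
L^*=\{\xi\in H:(\xi,v)\in2\pi\ZZ\text{ for all }v\in L\}.
\]
For $\beta>0$ consider the probability measure
\[
\nu_\beta(x)\propto\exp\big(-|x|^2/2\beta\big),\qquad x\in L .
\]
Its covariance operator $C_\beta$ is defined by $(f,C_\beta f)=\nu_\beta[(x,f)^2]$, and is positive definite. The characteristic function
\[
\varphi_\beta(a)=\nu_\beta[e^{i(a,x)}],\qquad a\in H,
\]
is strictly positive by Poisson summation. We call $F_\beta=-\log\varphi_\beta$ the \emph{twisted free energy}. It is smooth in $(\beta,a)$ and even in $a$.

\begin{example}\label{ex:lattices}
Let $G=(V,E)$ be a finite connected graph. We use the notation of~\cite{duality}. Thus $1$-forms are antisymmetric functions on directed edges, with inner product $\sum_{e\in E}\epsilon_e\omega_e$, and
\[
\d h_{xy}=h_y-h_x,\qquad \d^*\n_x=\sum_{y\sim x}\n_{yx}.
\]
In each case below, $H$ is the real span of $L$.
\begin{itemize}
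\item If $L=H_\star(\ZZ)=\{\d h:h\in\ZZ^V\}$, then $\nu_\beta$ is the law of the gradient of the \emph{integer-valued GFF}.
\item If $L=H_\Diamond(\ZZ)=\{\n\in\ZZ^E:\d^*\n=0\}$, then $\nu_\beta$ is dual to the \emph{Villain model} at inverse temperature $\beta$. By Fourier--Pontryagin duality, $\varphi_\beta(a)$ is the ratio of its partition functions with and without the twist $a$.
\item If $L$ is the group of integer $2$-cycles of a finite cell complex, then $\nu_\beta$ is dual to \emph{$U(1)$ lattice gauge theory} with the Villain action.
\end{itemize}
\end{example}

\subsection{Statement and first consequences}

\begin{theorem}[Renormalised differential inequality]\label{thm:main}
For every lattice $L$, every $\beta>0$ and all $a,f\in H$,
\begin{equation}\label{eq:main}
\big(\nabla F_\beta(a),f\big)^2\;\leq\;2\beta\,\partial_\beta F_\beta(a)\;\nu_\beta[(x,f)^2].
\end{equation}
\end{theorem}

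Optimising over $f$ shows that \eqref{eq:main} is equivalent to \eqref{eq:intro}. The proof occupies Sections~\ref{sec:theta} and~\ref{sec:gap}. We first record two consequences.

\begin{corollary}[Poincar\'e inequality]\label{cor:poincare}
For every $f\in H$, the function
\[
\beta\mapsto\beta^{-1}\nu_\beta[(x,f)^2]
\]
is nondecreasing. Equivalently,
\begin{equation}\label{eq:poincare}
\Cov_{\nu_\beta}\big((x,f)^2,|x|^2\big)\geq2\beta\,\nu_\beta[(x,f)^2].
\end{equation}
\end{corollary}

\begin{proof}
Let $f\neq0$ and $c(\beta)=\nu_\beta[(x,f)^2]>0$. As $s\to0$,
\[
(\nabla F_\beta(sf),f)=s\,c(\beta)+O(s^3),\qquad
\partial_\beta F_\beta(sf)=\tfrac12s^2c'(\beta)+O(s^4).
\]
Comparing the terms of order $s^2$ in \eqref{eq:main} gives $c\leq\beta c'$, which is the first claim. The second follows since $2\beta^2c'(\beta)$ is the covariance in \eqref{eq:poincare}.
\end{proof}

\begin{remark}\label{rem:optimal}
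By Poisson summation, $C_\beta/\beta\to\mathrm{Id}$ as $\beta\to\infty$. Hence the constant in \eqref{eq:poincare}, and therefore that in \eqref{eq:main}, cannot be improved for any lattice. It also follows that $C_\beta\leq\beta\,\mathrm{Id}$, so that Theorem~\ref{thm:main} contains \eqref{eq:bare}.
\end{remark}

\begin{corollary}[Harnack inequality]\label{cor:harnack}
For all $0<\beta<\beta'$ and $a,b\in H$,
\[
F_\beta(b)\leq F_{\beta'}(a)+\frac{\beta}{2(\beta'-\beta)}\,\nu_{\beta'}[(x,a-b)^2].
\]
\end{corollary}

\begin{proof}
Let $\tau=1/\beta-1/\beta'$. Consider the path $(a_s)_{\beta\leq s\leq\beta'}$ from $b$ to $a$ with velocity $\dot a_s=(a-b)/(\tau s^2)$. By \eqref{eq:intro}, completion of the square, and Corollary~\ref{cor:poincare},
\[
\frac{d}{ds}F_s(a_s)\geq\frac1{2s}(\nabla F_s,C_s^{-1}\nabla F_s)+(\nabla F_s,\dot a_s)
\geq-\frac s2(\dot a_s,C_s\dot a_s)\geq-\frac{s^2}{2\beta'}(\dot a_s,C_{\beta'}\dot a_s).
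\]
The right-hand side integrates to $-\nu_{\beta'}[(x,a-b)^2]/(2\beta'\tau)$, and $\beta'\tau=(\beta'-\beta)/\beta$.
\end{proof}

\begin{remark}
The function $\varphi_\beta$ is the heat kernel of the flat torus $H/L^*$ at time $1/\beta$, divided by its value at the origin. Corollary~\ref{cor:harnack} thus resembles the Harnack inequality of Li and Yau~\cite{LiYau}, and is integrated in the same way. The difference is that distances are measured by the covariance, and not by the metric of the torus.
\end{remark}

\section{A representation by theta functions}\label{sec:theta}

Replacing $(L,a,f)$ by $(\beta^{-1/2}L,\beta^{1/2}a,\beta^{1/2}f)$ reduces \eqref{eq:main} to the case $\beta=1$. In this section and the next we take $\beta=1$, drop it from the notation, and fix $a\in H$. The inner product is extended bilinearly to complex vectors, while $|\cdot|$ denotes the Hermitian norm.

\subsection{Setup}
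For $y,t\in H$ define
\[
\theta(y,t)=\sum_{x\in y+L}e^{-|x|^2/2+i(t,x)} .
\]
This is the partition function with both a shift $y$ of the heights and a twist $t$ of the spins. For $v\in L$ and $\xi\in L^*$ we have
\begin{equation}\label{eq:periodic}
\theta(y+v,t)=\theta(y,t),\qquad
\theta(y,t+\xi)=e^{i(\xi,y)}\theta(y,t),\qquad
\theta(-y,-t)=\theta(y,t).
\end{equation}
In particular $|\theta|^2$ is a smooth function on the torus
\[
\TT=(H/L)\times(H/L^*).
\]
On $\TT$ we integrate with respect to Lebesgue measure in $y$ and the uniform probability measure in $t$.

Since $\theta$ is real-analytic and $\theta(0,0)>0$, its zero set has measure zero. Outside this set, let
\[
m(y,t)=\frac1{\theta(y,t)}\sum_{x\in y+L}x\,e^{-|x|^2/2+i(t,x)} .
\]
This complex vector is well defined on $\TT$, and $|m||\theta|$ is bounded. Termwise differentiation gives $\nabla_y\theta=(it-m)\theta$ and $\nabla_t\theta=im\theta$. Consequently
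\begin{equation}\label{eq:logder}
\nabla_y\log|\theta|=-\re m,\qquad\nabla_t\log|\theta|=-\im m
\end{equation}
wherever $\theta\neq0$, and everywhere
\begin{equation}\label{eq:CR}
(\nabla_y-i\nabla_t)\theta=it\,\theta .
\end{equation}

Write $\theta_\pm(y,t)=\theta(y,t\pm a/2)$ and $m_\pm(y,t)=m(y,t\pm a/2)$. Our basic object is the probability measure $\pi$ on $\TT$ given by
\[
d\pi\propto|\theta_+\theta_-|^2\,dy\,dt .
\]

\subsection{Moment identities}
Set $D=m_+-m_-$, and for $f\in H$ let
\[
Q(f)=\nu\big[(x,f)^2e^{i(a,x)}\big]/\varphi(a),
\]
which is real by symmetry.

\begin{lemma}\label{lem:moments}
For every $f\in H$,
\begin{align}
\pi[(D,f)]&=i\,(\nabla F(a),f),\label{eq:M1}\\
\pi\big[|(D,f)|^2\big]&=\nu[(x,f)^2]-Q(f),\label{eq:M2}\\
4\,\pi\big[\im(m_+,f)\,\im(m_-,f)\big]&=Q(f).\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
Expanding the four factors gives
\[
\theta_+\theta_-\overline{\theta_+}\,\overline{\theta_-}
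=\sum_{x_1,\dots,x_4\in y+L}e^{-\sum_j|x_j|^2/2}\;e^{i(t+a/2,\,x_1-x_3)+i(t-a/2,\,x_2-x_4)} .
\]
Multiplication by $m_+$, $m_-$, $\overline{m_+}$ or $\overline{m_-}$ inserts $x_1$, $x_2$, $x_3$ or $x_4$ respectively into the sum, provided each of the four is used at most once.

Integration over $t$ imposes $x_1+x_2=x_3+x_4$. Integration over $y$, together with the sum over $x_1$, becomes an integral over $x_1\in H$. Put
\[
X=x_1-x_4,\qquad Y=x_1-x_3,\qquad w=x_1-\tfrac12(X+Y).
\]
Then $(X,Y,w)$ ranges freely over $L\times L\times H$, and
\[
x_1-x_2=X+Y,\quad x_3-x_4=X-Y,\quad x_2-x_4=-Y,\quad
\sum_j|x_j|^2=|X|^2+|Y|^2+4|w|^2 .
\]
The remaining phase is $e^{i(a,Y)}$. Hence, if the inserted polynomial $P$ depends only on $X$ and $Y$, the corresponding $\pi$-expectation equals
\[
\EE\big[P(X,Y)\,e^{i(a,Y)}\big]/\varphi(a),
\]
where $X$ and $Y$ are independent with law $\nu$.

For \eqref{eq:M1} we have $P=(X+Y,f)$, and we use $\EE[X]=0$ and $\EE[Ye^{i(a,Y)}]=-i\nabla\varphi(a)$. For \eqref{eq:M2} we have
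\[
P=(X+Y,f)(X-Y,f)=(X,f)^2-(Y,f)^2 .
\]
Finally, the left-hand side of \eqref{eq:M3} is the expectation of $-(m_+-\overline{m_+},f)(m_--\overline{m_-},f)$, for which $P=-(x_1-x_3,f)(x_2-x_4,f)=(Y,f)^2$.
\end{proof}

These identities account for the two factors on the right-hand side of \eqref{eq:main}.

\begin{lemma}\label{lem:two}
Let $f\in H$ and $S=\im(m_++m_-,f)$. Then
\[
\pi\big[|D|^2\big]=2\,\partial_\beta F_\beta(a)\big|_{\beta=1}
\qquad\text{and}\qquad
\pi[S^2]\leq\nu[(x,f)^2].
\]
\end{lemma}

\begin{proof}
Summing \eqref{eq:M2} over an orthonormal basis gives
\[
\pi[|D|^2]=\nu[|x|^2]-\nu\big[|x|^2e^{i(a,x)}\big]/\varphi(a),
\]
and the right-hand side equals $2\partial_\beta F_\beta(a)$ at $\beta=1$. For the second claim, note that
\[
S^2=(\im(D,f))^2+4\im(m_+,f)\im(m_-,f)\leq|(D,f)|^2+4\im(m_+,f)\im(m_-,f),
\]
and add \eqref{eq:M2} to \eqref{eq:M3}.
\end{proof}

\begin{remark}
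The Cauchy--Schwarz inequality $|\pi[D]|^2\leq\pi[|D|^2]$ is exactly \eqref{eq:bare}. Moreover, the right-hand side of \eqref{eq:M2} is nonnegative. Taking $a=sg$ and expanding to second order in $s$, we recover another inequality of~\cite{RSD}:
\begin{equation}\label{eq:RSD}
\Cov_\nu\big((x,f)^2,(x,g)^2\big)\geq0\qquad\text{for all }f,g\in H .
\end{equation}
\end{remark}

\section{A spectral gap for odd functions}\label{sec:gap}

Call a function $\Phi$ on $\TT$ \emph{odd} if $\Phi(-y,-t)=-\Phi(y,t)$. The density of $\pi$ has zeros, and we use no convexity or mixing property of it. Nevertheless, on odd functions it has a spectral gap that does not depend on the lattice.

\begin{proposition}[Odd spectral gap]\label{prop:gap}
For every smooth odd function $\Phi:\TT\to\RR$,
\[
4\,\pi[\Phi^2]\leq\pi\big[|\nabla_y\Phi|^2+|\nabla_t\Phi|^2\big].
\]
\end{proposition}

\begin{proof}
Define on $H\times H$ the function
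\[
s(y,t)=e^{-2i(t,y)}\,\Phi(y,t)\,\theta_+(y,t)\,\theta_-(y,t).
\]
By \eqref{eq:periodic}, the map $(y,t)\mapsto(-y,-t)$ exchanges $\theta_+$ and $\theta_-$. Hence $s$ is odd. It is also $L^*$-periodic in $t$, and satisfies $s(y+u,t)=e^{-2i(t,u)}s(y,t)$ for $u\in L$.

Let $A=\nabla_y-i\nabla_t+2y$. By \eqref{eq:CR} we have $(\nabla_y-i\nabla_t)(\theta_+\theta_-)=2it\,\theta_+\theta_-$. Moreover,
\[
(\nabla_y-i\nabla_t)e^{-2i(t,y)}=(-2it-2y)e^{-2i(t,y)} .
\]
Therefore $A$ annihilates $e^{-2i(t,y)}\theta_+\theta_-$, and
\[
As=e^{-2i(t,y)}\theta_+\theta_-\,(\nabla_y\Phi-i\nabla_t\Phi).
\]
As $\Phi$ is real, the proposition is equivalent to
\begin{equation}\label{eq:gap}
4\int_\TT|s|^2\leq\int_\TT|As|^2 .
\end{equation}

Expand $s$ in a Fourier series in $t$:
\[
s(y,t)=\sum_{v\in L}s_v(y)e^{i(t,v)} .
\]
The Fourier coefficients of $As$ are $(\nabla+2y+v)s_v(y)$. The quasi-periodicity in $y$ and the oddness of $s$ become
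\begin{equation}\label{eq:sym}
s_v(y+u)=s_{v+2u}(y)\quad(u\in L),\qquad s_{-v}(-y)=-s_v(y).
\end{equation}
Let $\mathcal R$ be a set of representatives of $L/2L$. We apply Parseval's identity in $t$, and use the first relation in \eqref{eq:sym} to unfold the integral over $y$. This gives
\begin{equation}\label{eq:unfold}
\int_\TT|s|^2=\sum_{v\in\mathcal R}\int_H|s_v|^2\,dy,\qquad
\int_\TT|As|^2=\sum_{v\in\mathcal R}\int_H|(\nabla+2y+v)s_v|^2\,dy .
\end{equation}

Now take $u=-v$ in \eqref{eq:sym} to get
\[
s_v(-y-v)=s_{-v}(-y)=-s_v(y).
\]
Thus \emph{each} $s_v$ is odd about the point $-v/2$. In other words, the smooth function
\[
g_v(w)=e^{|w|^2}s_v(w-v/2)
\]
is odd. The two terms indexed by $v$ in \eqref{eq:unfold} are
\[
\int_H|g_v|^2e^{-2|w|^2}dw\qquad\text{and}\qquad\int_H|\nabla g_v|^2e^{-2|w|^2}dw,
\]
and both are finite. The weight is proportional to the centred Gaussian density with covariance $\frac14\mathrm{Id}$, under which $g_v$ has mean zero. By the Gaussian Poincar\'e inequality, the second integral is at least four times the first. Summing over $v\in\mathcal R$ proves \eqref{eq:gap}.
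\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply the proposition to a regularisation of $\log|\theta_+/\theta_-|$. For $\varepsilon>0$ set
\[
\Phi_\varepsilon=\frac12\log\frac{|\theta_+|^2+\varepsilon}{|\theta_-|^2+\varepsilon},\qquad
D_\varepsilon=\frac{|\theta_+|^2}{|\theta_+|^2+\varepsilon}\,m_+-\frac{|\theta_-|^2}{|\theta_-|^2+\varepsilon}\,m_- .
\]
The function $\Phi_\varepsilon$ is smooth and odd on $\TT$. By \eqref{eq:logder}, almost everywhere
\[
\nabla_y\Phi_\varepsilon=-\re D_\varepsilon,\qquad\nabla_t\Phi_\varepsilon=-\im D_\varepsilon .
\]
Hence Proposition~\ref{prop:gap} gives $4\pi[\Phi_\varepsilon^2]\leq\pi[|D_\varepsilon|^2]$.

Let $S$ be as in Lemma~\ref{lem:two}. Again by \eqref{eq:logder}, the derivative of the smooth function $|\theta_+\theta_-|^2$ with respect to $t$ in the direction $f$ equals $-2S|\theta_+\theta_-|^2$ almost everywhere. Integration by parts on $\TT$ yields
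\[
-\pi[\im(D_\varepsilon,f)]=\pi[(\nabla_t\Phi_\varepsilon,f)]=2\,\pi[\Phi_\varepsilon S].
\]
By the Cauchy--Schwarz inequality,
\[
\pi[\im(D_\varepsilon,f)]^2\leq4\,\pi[\Phi_\varepsilon^2]\,\pi[S^2]\leq\pi[|D_\varepsilon|^2]\,\pi[S^2].
\]
As $\varepsilon\to0$ we have $D_\varepsilon\to D$ almost everywhere. Also $|D_\varepsilon|\leq|m_+|+|m_-|$, which lies in $L^2(\pi)$ because $|m||\theta|$ is bounded. Dominated convergence gives
\[
\pi[\im(D,f)]^2\leq\pi[|D|^2]\,\pi[S^2].
\]
By \eqref{eq:M1} the left-hand side is $(\nabla F(a),f)^2$. By Lemma~\ref{lem:two} the right-hand side is at most that of \eqref{eq:main}.
\end{proof}

\section{Monotonicity of the variance in the mesh}\label{sec:mesh}

In this section we extend Corollary~\ref{cor:poincare} beyond Gaussian weights.

\subsection{Setup}

\begin{definition}\label{def:annealed}
A potential $\cV:\RR\to\RR$ is \emph{annealed Gaussian} if there is a nonzero finite measure $\lambda$ on $(0,\infty)$ such that
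\[
e^{-\cV(u)}=\int e^{-\gamma u^2/2}\,\lambda(d\gamma)\qquad\text{for all }u\in\RR,
\]
and $\sum_{n\in\ZZ}n^2e^{-\cV(n)}<\infty$. For $\delta>0$ we write $\cV^\delta(u)=\cV(\delta u)$.
\end{definition}

Since $e^{-\cV(u)}$ decreases in $|u|$, the summability condition is inherited by $\cV^\delta$, which is therefore annealed Gaussian too. The dual spin potential of $\cV^\delta$ is
\[
\cU^\delta(\alpha)=-\log\sum_{n\in\ZZ}e^{-\cV(\delta n)}e^{in\alpha}.
\]
The sum is positive because it is a mixture of Villain weights.

\begin{example}\label{ex:potentials}
The following potentials are annealed Gaussian; see also~\cite{AHPS}.
\begin{itemize}
\item $\cV(u)=u^2/2\beta$. Here $\cV^\delta$ corresponds to the Villain model at inverse temperature $\beta/\delta^2$.
\item $\cV(u)=J|u|^p$ for $J>0$ and $0<p\leq2$. The case $p=1$ is the solid-on-solid model.
\item $\cV(u)=-\log I_{|u|}(\beta)$, where $I$ is the modified Bessel function. The measure $\lambda$ is a multiple of the Hartman--Watson law~\cite{HW,Yor}, and $\cU^1(\alpha)=-\beta\cos\alpha$ is the potential of the XY model. Since $I_{|n|/2}(\beta)$ decays faster than exponentially, $\cU^\delta\to\cU^1$ uniformly with all derivatives as $\delta\uparrow1$.
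\end{itemize}
\end{example}

Let $E$ be a finite set and let $L$ be any subgroup of $\ZZ^E$, for instance one from Example~\ref{ex:lattices}. Given annealed Gaussian potentials $(\cV_e)_{e\in E}$, define
\[
\nu^\delta(\n)\propto\exp\Big(-\sum_{e\in E}\cV_e(\delta\n_e)\Big),\qquad\n\in L .
\]
For $L=H_\star(\ZZ)$, the field $\delta\n$ is the gradient of a height function with values in $\delta\ZZ$ and with potentials $\cV_e$.

\subsection{Refining the mesh increases the variance}

\begin{theorem}\label{thm:mesh}
For every $f\in\RR^E$, the function
\[
\delta\mapsto\nu^\delta\big[(\delta\n,f)^2\big]
\]
is nonincreasing on $(0,\infty)$.
\end{theorem}

When one mesh is an integer multiple of the other, one lattice contains the other. The comparison is then of the kind provided by the sublattice monotonicity of~\cite{RSD,AHPS}. What we need in the next section is the case of arbitrarily close meshes, where there is no such inclusion.

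We use the FKG inequality for the mixing variables, a device that we take from earlier work on annealed Gaussian potentials~\cite{AHPS,DvEG}. We need it in the following form~\cite{KR}. Suppose that a probability measure on $(0,\infty)^E$ has a smooth positive density $Z$ with respect to a product measure, and that $\partial_e\partial_{e'}\log Z\geq0$ for $e\neq e'$. Then any two bounded nonincreasing functions are nonnegatively correlated. By truncation, the same holds for nonnegative nonincreasing functions.

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
For $\gamma\in(0,\infty)^E$ let
\[
Z(\gamma)=\sum_{\n\in L}\exp\Big(-\frac12\sum_{e\in E}\gamma_e\n_e^2\Big),
\]
and let $\langle\cdot\rangle_\gamma$ be the corresponding expectation. This is a Gaussian weight on a lattice, for the inner product $\sum_e\gamma_e\epsilon_e\omega_e$ on the span of $L$. Hence \eqref{eq:RSD} and Corollary~\ref{cor:poincare} apply to all linear functionals of $\n$. Define
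\[
v_f^\delta(\gamma)=\delta^2\big\langle(\n,f)^2\big\rangle_{\delta^2\gamma},\qquad
\rho^\delta(d\gamma)\propto Z(\delta^2\gamma)\prod_{e\in E}\lambda_e(d\gamma_e).
\]
By Tonelli's theorem, $\rho^\delta$ can be normalised to a probability measure, and
\[
\nu^\delta[(\delta\n,f)^2]=\rho^\delta[v_f^\delta].
\]

By \eqref{eq:RSD}, the function $v_f^\delta$ is nonincreasing in every $\gamma_e$. For the same reason
\[
\partial_e\partial_{e'}\log Z=\tfrac14\Cov_\gamma(\n_e^2,\n_{e'}^2)\geq0,
\]
so that $\rho^\delta$ satisfies the FKG inequality.

Fix $\delta<\delta'$. Corollary~\ref{cor:poincare} says that
\begin{equation}\label{eq:quenched}
v_g^{\delta}(\gamma)\geq v_g^{\delta'}(\gamma)\qquad\text{for all }g\in\RR^E\text{ and all }\gamma .
\end{equation}
We use this twice. First take $g$ to be the indicator $\mathbf 1_e$. Then
\[
\frac{\partial}{\partial\gamma_e}\log\frac{Z(\delta^2\gamma)}{Z(\delta'^2\gamma)}
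=-\frac12\Big(v^\delta_{\mathbf 1_e}(\gamma)-v^{\delta'}_{\mathbf 1_e}(\gamma)\Big)\leq0 .
\]
So $d\rho^\delta/d\rho^{\delta'}$ is nonincreasing, and the FKG inequality for $\rho^{\delta'}$ gives $\rho^\delta[v_f^{\delta'}]\geq\rho^{\delta'}[v_f^{\delta'}]$. Now take $g=f$ in \eqref{eq:quenched} to conclude that
\[
\rho^\delta[v_f^\delta]\geq\rho^\delta[v_f^{\delta'}]\geq\rho^{\delta'}[v_f^{\delta'}].\qedhere
\]
\end{proof}

For homogeneous potentials, a change of mesh is a change of temperature.

\begin{corollary}\label{cor:SOS}
Let $0<p\leq2$. On a finite connected graph with boundary vertex $\partial$, let $\nu_J$ be the law of the integer-valued height function with $h_\partial=0$ and potential $J|\cdot|^p$. For every $f\in\RR^V$, the function
\[
J\mapsto J^{2/p}\,\nu_J[(h,f)^2]
\]
is nonincreasing.
\end{corollary}

\begin{proof}
The quantity $(h,f)$ is a linear functional of $\d h$. Apply Theorem~\ref{thm:mesh} with $L=H_\star(\ZZ)$, $\cV_e(u)=|u|^p$ and $\delta=J^{1/p}$.
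\end{proof}

\begin{remark}
For real-valued heights the function in Corollary~\ref{cor:SOS} is constant, by scaling. So the ratio of the variance of the integer-valued model to that of the real-valued one is monotone in the temperature. In particular, whenever the covariance of the integer-valued GFF converges to that of a continuum GFF, the ratio of the effective temperature to the bare one is nondecreasing. We refer to~\cite{GaSe,OAI} for results on this effective temperature.

The other two lattices in Example~\ref{ex:lattices} give dual statements. The helicity modulus of the Villain model on a torus, divided by $\beta$, is nondecreasing in $\beta$. The same holds for the variance of the electric flux in $U(1)$ gauge theory with the Villain action.
\end{remark}

\section{Absence of stable critical phases}\label{sec:stable}

\subsection{Setup}
Let $d\geq2$ and $N\geq1$. Let $A_N$ be the finite graph obtained from $\ZZ^d$ by contracting $\{|x|_\infty\leq N\}$ to a vertex $o$, contracting $\{|x|_\infty\geq2N\}$ to a vertex $\partial$, and removing loops. Fix an annealed Gaussian potential $\cV$, and let $\mu_N$ be the spin model on $A_N$ with the dual potential. We write $\Theta$ for the angle between the spins at $o$ and $\partial$.

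On the dual side, let $\nu_N$ be the measure with weights $\prod_e e^{-\cV(\n_e)}$ on the lattice
\[
\{\n\in\ZZ^{E(A_N)}:\d^*\n_x=0\text{ for all }x\neq o,\partial\},
\]
and let $W=\d^*\n_\partial$ be the total current across the annulus. Expanding the spin weights in Fourier series gives
\begin{equation}\label{eq:WTheta}
\frac{\nu_N(W=k)}{\nu_N(W=0)}=\mu_N[\cos k\Theta],\qquad k\in\ZZ .
\end{equation}

\begin{definition}
The \emph{stiffness} at scale $N$ and the \emph{macroscopic stiffness} are
\[
\kappa_N(\cV)=\nu_N[W^2],\qquad\kappa(\cV)=\limsup_{N\to\infty}\kappa_N(\cV)\in[0,\infty].
\]
\end{definition}

By duality, $\kappa_N$ is the second derivative of the free energy with respect to a rotation of the inner boundary relative to the outer one. It is not rescaled by any power of $N$. At a critical point in three dimensions it is expected to converge to a positive and finite number determined by the scaling limit, as a crossing probability does in percolation.

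Let $G(x)$ be the expectation of the cosine of the angle between the spins at $0$ and $x$, in the XY or Villain model on $\ZZ^d$ with free boundary conditions. Let $\chi=\sum_xG(x)$ be the susceptibility. We say that there is \emph{long-range order} if $G(x)$ does not tend to zero as $|x|\to\infty$.

\begin{definition}
The model is \emph{critical} if $\chi=\infty$ and $\kappa<\infty$. It lies in a \emph{stable critical phase} if, in addition, $\kappa$ takes the same value for all annealed Gaussian potentials whose spin potential is sufficiently close to the given one in $C^\infty$.
\end{definition}

This is a weak form of stability, as it involves only one observable and one class of perturbations.

\subsection{The instability}

\begin{theorem}[No stable critical phase]\label{thm:stable}
Let $d\geq2$, and let $\cV$ be the potential of the XY or Villain model at some inverse temperature.
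\begin{enumerate}
\item If $\chi=\infty$, then $\kappa(\cV)\geq(1+2^{d-1})^{-1}$. If there is long-range order, then $\kappa(\cV)=\infty$.
\item For every $N\geq 1$ and $0<\delta<1$, we have $\kappa_N(\cV^\delta)\geq\delta^{-2}\kappa_N(\cV)$.
\end{enumerate}
Consequently, if the model is critical, then for every $0<\delta<1$,
\begin{equation}\label{eq:gain}
\kappa(\cV^\delta)\geq\kappa(\cV)+\frac{\delta^{-2}-1}{1+2^{d-1}} .
\end{equation}
In particular, neither model lies in a stable critical phase at any temperature.
\end{theorem}

\begin{proof}
Part (2) is Theorem~\ref{thm:mesh} applied to the linear functional $W$.

For part (1), let $r_j=\mu_{2^j}[\cos\Theta]$, which is nonnegative by \eqref{eq:WTheta}. Contracting a set of vertices can only increase the two-point function. This is Ginibre's inequality~\cite{Gin} for the XY model, and it extends to the Villain model~\cite[Appendix A]{AHPS}.

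Suppose that $|x|_\infty\geq2^k$ with $k\geq1$. Contract each of the following sets to a single vertex: the box $\{|z|_\infty\leq1\}$, the spheres $\{|z|_\infty=2^j\}$ for $0<j<k$, and the set $\{|z|_\infty\geq2^k\}$. The resulting graph is a chain of the graphs $A_1,A_2,\dots,A_{2^{k-1}}$, joined at cut vertices. The angle increments across them are independent and symmetric. Hence
\begin{equation}\label{eq:chain}
G(x)\leq\prod_{j=0}^{k-1}r_j .
\end{equation}

There are $O(2^{dk})$ vertices with $2^k\leq|x|_\infty<2^{k+1}$. So $\chi=\infty$ forces $\limsup_jr_j\geq2^{-d}$. By \eqref{eq:WTheta} we have $\nu_{2^j}(W=0)\leq(1+2r_j)^{-1}$, and therefore
\[
\kappa_{2^j}\geq\nu_{2^j}(W\neq0)\geq\frac{2r_j}{1+2r_j}.
\]
This gives the first claim in (1).

If there is long-range order, then \eqref{eq:chain} implies $r_j\to1$. Thus $\Theta\to0$ in probability under $\mu_{2^j}$, and the ratio in \eqref{eq:WTheta} tends to one for every $k$. It follows that $\nu_{2^j}(W=k)\to0$ for every $k$, and so $\kappa_{2^j}\to\infty$.

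Inequality \eqref{eq:gain} follows from (1) and (2). The last claim holds because $\cU^\delta\to\cU^1$ in $C^\infty$ as $\delta\uparrow1$; see Example~\ref{ex:potentials}.
\end{proof}

\subsection{The case of the Villain model}
For the XY model, the perturbation used above changes the shape of the potential slightly. For the Villain model it is a change of temperature. In this case write $\kappa(\beta)$ for the macroscopic stiffness, and let
\[
\beta_1=\sup\{\beta:\chi<\infty\},\qquad
\beta_2=\inf\{\beta:\text{there is long-range order}\}.
\]
Then $\beta_1\leq\beta_2$, and sharpness is the statement that $\beta_1=\beta_2$.

\begin{corollary}\label{cor:Villain}
For the Villain model on $\ZZ^d$, $d\geq2$, the function $\kappa(\beta)/\beta$ is nondecreasing, and it is positive for $\beta>\beta_1$. Hence exactly one of the following holds.
\begin{enumerate}
\item The transition is sharp.
\item $\beta_1<\beta_2$, and $\kappa$ is finite and strictly increasing on $(\beta_1,\beta_2)$.
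\item $\beta_1<\beta_2$, and $\kappa=\infty$ on a nonempty interval $(\beta,\beta_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first sentence is Theorem~\ref{thm:stable}, since $\cV^\delta$ corresponds to $\beta/\delta^2$. Suppose that $\beta_1<\beta_2$. If $\kappa$ is infinite at some point of $(\beta_1,\beta_2)$, then (3) holds by monotonicity. Otherwise $\kappa(\beta')\geq(\beta'/\beta)\kappa(\beta)>\kappa(\beta)$ whenever $\beta_1<\beta<\beta'<\beta_2$, which is (2).
\end{proof}

\begin{remark}
On $\ZZ^2$ the second alternative is the true one. There $\beta_1<\infty=\beta_2$, and by Remark~\ref{rem:optimal} the stiffness is at most $\beta$ times the electrical conductance of the annulus, which is bounded. So an argument that is valid in all dimensions cannot remove (2).

On $\ZZ^3$, the corollary reduces sharpness to two statements about the scaling limit: that $\kappa$ is finite in the absence of long-range order, and that it takes at most countably many values. Both are part of the standard picture of universality, and we have proved neither.
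\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys. \textbf{47} (1987), 343--374.

\bibitem{AHPS} M.~Aizenman, M.~Harel, R.~Peled and J.~Shapiro, \emph{Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models}, arXiv:2110.09498.

\bibitem{DvEG} P.~Dario, D.~van Engelenburg and C.~Garban, \emph{The impact of disorder and non-convex interactions on delocalisation of height functions}, arXiv:2604.24743.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. \textbf{343} (2016), 725--745.

\bibitem{vEHL} D.~van Engelenburg, L.~Heeney and M.~Lis, \emph{Double cluster swapping for spin models: Pfaffian relations and sharpness}, arXiv:2609.01362.

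\bibitem{vEnLis} D.~van Engelenburg and M.~Lis, \emph{An elementary proof of phase transition in the planar XY model}, Comm. Math. Phys. \textbf{399} (2023), 85--104.

\bibitem{duality} D.~van Engelenburg and M.~Lis, \emph{On the duality between height functions and continuous spin models}, Probab. Math. Phys. \textbf{6} (2025), 1291--1325.

\bibitem{FroPar} J.~Fr\"ohlich and Y.~M.~Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. \textbf{59} (1978), 235--266.

\bibitem{FroSpe} J.~Fr\"ohlich and T.~Spencer, \emph{The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. \textbf{81} (1981), 527--602.

\bibitem{GaSe} C.~Garban and A.~Sep\'ulveda, \emph{Quantitative bounds on vortex fluctuations in $2d$ Coulomb gas and maximum of the integer-valued Gaussian free field}, arXiv:2012.01400.

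\bibitem{Gin} J.~Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{HW} P.~Hartman and G.~S.~Watson, \emph{``Normal'' distribution functions on spheres and the modified Bessel functions}, Ann. Probab. \textbf{2} (1974), 593--607.

\bibitem{Hor} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{KR} S.~Karlin and Y.~Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I}, J. Multivariate Anal. \textbf{10} (1980), 467--498.

\bibitem{Lam} P.~Lammers, \emph{A dichotomy theory for the height functions of the BKT transition}, preprint, 2022.

\bibitem{LiYau} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Mum} D.~Mumford, \emph{Tata lectures on theta I}, Birkh\"auser, 1983.

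\bibitem{OAI} OpenAI, \emph{BKT universality for height and planar spin fields}, preprint, github.com/openai/math, 2026.

\bibitem{PV} C.~Panagiotis and W.~Veitch, \emph{Subcritical sharpness for real-valued spin models}, arXiv:2605.31344.

\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.

\bibitem{Yor} M.~Yor, \emph{Loi de l'indice du lacet brownien, et distribution de Hartman--Watson}, Z. Wahrsch. Verw. Gebiete \textbf{53} (1980), 71--95.

\bibitem{Zak} J.~Zak, \emph{Finite translations in solid-state physics}, Phys. Rev. Lett. \textbf{19} (1967), 1385--1387.

\end{thebibliography}

\end{document}
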